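\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,mathpazo}
\usepackage[linesnumbered,vlined,ruled]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Fr}{Fr}

\title{Quasipolynomial-Time Hilbert Irreducibility for Galois Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
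\maketitle

\begin{abstract}
Let $f(T,Y)$ be a separable integer polynomial of degree $n$ in $Y$. By Hilbert's irreducibility theorem, $f(t,Y)$ has the same Galois group as $f$ for most integers $t$. We give a deterministic algorithm that, assuming the Generalized Riemann Hypothesis, finds such a $t$ in time $n^{O(\log n)}$ times a polynomial in the input size. Earlier methods take exponential time. We also show, unconditionally, that the least such positive $t$ can be as large as $\exp(\Omega(\log^2 n/\log\log n))$. Thus the polynomial bound that D\`ebes and Walkowiak asked for in the case of irreducibility is false for Galois groups.

Our main tool is the \emph{pseudo-resolvent} of a subgroup, analogous to the pseudo-resultant of Kumar, Ramanathan, Saptharishi and Volk. It stands in for the usual resolvent, whose degree can be exponential. We show that every proper subgroup has a pseudo-resolvent of degree $n^{O(\log n)}$.
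\end{abstract}

\section{Introduction}\label{sec:intro}

Specialization is one of the basic reductions in computer algebra. To answer a question about a polynomial in several variables, we substitute integers for some of the variables and argue that the answer has not changed. Hilbert's irreducibility theorem justifies this for two questions about a polynomial $f(T,Y)$: for most integers $t$, passing to $f(t,Y)$ preserves irreducibility, and it preserves the Galois group. The second statement is the standard way to turn a realization of a finite group over $\Q(T)$ into a realization over $\Q$.

To use the theorem in an algorithm, we have to find $t$. For irreducibility we can try $t=1,2,\ldots$ and test each value by factoring \cite{LLL82}, so what matters is the size of the first value that works. Schinzel and Zannier \cite{SZ95}, Walkowiak \cite{Wal05}, and Paredes and Sasyk \cite{PS22} studied this problem; see \cite{CDHNV23} for several variables. The bound of \cite{PS22} is polynomial in the logarithmic height of $f$ and exponential in its degree. With algorithmic applications in mind, D\`ebes and Walkowiak \cite{DW08} asked whether there is a bound that is polynomial in both.

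For Galois groups, both parts of this approach are harder. First, we cannot test a candidate. Landau's algorithm \cite{Lan85} takes time polynomial in the order of the group, and computing Galois groups efficiently is a long-standing open problem \cite{Len92}. A random $t$ from a long interval works, but we have no efficient way to confirm that it did. Second, the known estimates \cite{Coh81,Zyw10,CD17,PS22} deteriorate with the size of the group $G$. A proper subgroup $M$ is usually ruled out by means of its \emph{resolvent}, a polynomial whose degree $[G:M]$ can be exponential in the degree of $f$. For instance, the explicit constant in \cite{PS22} is a sum over all subgroups $M$ of terms exponential in $[G:M]$.

This leaves two questions. Is the least $t$ that preserves the Galois group polynomially bounded? And can some such $t$ be found deterministically in less than exponential time? They are the Galois-group forms of the question in \cite{DW08}, though we have not seen them posed in print in this form.

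A similar obstacle appears in multivariate factorization, where one has to find a point at which a certain resultant is non-zero. Kumar, Ramanathan, Saptharishi and Volk \cite{KRSV24} noticed that the resultant certifies more than the algorithm needs. They replaced it by a \emph{pseudo-resultant} of much lower complexity, for which a point can be found deterministically. Our treatment of resolvents is analogous.

\subsection{Our Results}

Throughout, $f\in\Z[T,Y]$ is monic in $Y$ and separable, of degree $n\ge2$ in $Y$, and $G\le\Sym(n)$ is its Galois group over $\Q(T)$. We say that $f$ has \emph{size at most $s$}, where $s\ge 2$ is an integer, if $\deg_T f\le s$ and $\log\|f\|_1\le s$. Here $\|f\|_1$ is the sum of the absolute values of the coefficients. An integer $t$ is \emph{regular} if $f(t,Y)$ is separable. In that case the Galois group $G_t$ of $f(t,Y)$ is a subgroup of $G$, defined up to conjugacy. We call $t$ \emph{good} if it is regular and $G_t=G$.

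\begin{theorem}[Finding a good specialization]\label{thm:main}
Assume the Generalized Riemann Hypothesis (GRH) for Dedekind zeta functions. There is a deterministic algorithm that, given $f$ of size at most $s$, outputs a good integer $t$ in time $n^{O(\log n)}\poly(s)$.
\end{theorem}

The first question has a negative answer, and this needs no hypothesis.

\begin{theorem}[The least good specialization is not polynomially bounded]\label{thm:lower}
For infinitely many $n$ there is an $f$ of degree $n$ and size at most $n^2$ for which no integer $t$ with
\[
1\le t\le\exp\Big(\frac{\log^2 n}{16\log\log n}\Big)
\]
is good.
\end{theorem}

Our method also gives an unconditional estimate for a single subgroup, in which the index plays no role.

\begin{theorem}[An index-free bound]\label{thm:subgroup}
Let $f$ have size at most $s$, let $M$ be any proper subgroup of $G$, and let $B\ge1$. The number of integers $t\in[1,B]$ that are not regular, or for which $G_t$ is conjugate to a subgroup of $M$, is at most $n^{O(\log n)}\poly(s)\sqrt B$.
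\end{theorem}

The bounds of \cite{CD17,PS22} for a fixed subgroup have a better exponent of $B$ when the index is large. The gain in Theorem~\ref{thm:subgroup} is in the constant: the bound is non-trivial as soon as $B$ is quasipolynomial. In particular, if $G$ has $\mu$ conjugacy classes of maximal subgroups, then some $t\le\mu^2n^{O(\log n)}\poly(s)$ is good.

\paragraph*{What we do not prove.} Theorem~\ref{thm:main} is conditional, and its running time is not polynomial. GRH is used only in Lemma~\ref{lem:progression}. The output $t$ has quasipolynomially many bits, and we do not prove a quasipolynomial bound on the least good $t$. The polynomial in Theorem~\ref{thm:lower} is separable but reducible.

\paragraph*{Polynomials that are not monic.} If $f$ has leading coefficient $a(T)$, we work with $a^{n-1}f(T,Y/a)$ and skip the zeros of $a$. This changes the size by a factor $\poly(n)$ and affects none of the bounds.

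\subsection{Open Problems}
\begin{itemize}
\item Can GRH be removed from Theorem~\ref{thm:main}, and can the running time be made polynomial?
\item Is the least good $t$ always quasipolynomially bounded? Does Theorem~\ref{thm:lower} hold for some family of irreducible polynomials?
\item Can pseudo-resolvents be computed in quasipolynomial time? We use their existence, but never construct them in general.
\end{itemize}

\subsection*{Organization}
Section~\ref{sec:overview} outlines the proofs, and Section~\ref{sec:notation} fixes notation. Pseudo-resolvents are studied in Section~\ref{sec:pseudo}, which also proves Theorem~\ref{thm:subgroup}. The algorithm is in Section~\ref{sec:algo} and the lower bound is in Section~\ref{sec:lower}. Appendix~\ref{sec:prelims} states the published results that we use, and Appendix~\ref{sec:blocks} proves three technical lemmas.

\section{Proof Overview}\label{sec:overview}

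A regular $t$ is good exactly when $G_t$ lies in no maximal subgroup $M$ of $G$. The index of $M$ can be exponential, and so can the number of conjugacy classes of such $M$. We deal with these two difficulties separately.

\medskip\noindent
\textbf{Replacing the resolvent: } The resolvent of $M$ has a rational root at $t$ essentially if and only if $G_t$ is conjugate into $M$. We need only one direction of this equivalence, and we do not need a root. Any irreducible polynomial that is forced to \emph{factor} at such $t$ will do, and we call it a pseudo-resolvent of $M$. One exists in degree $r$ whenever $M$ is intransitive in some transitive action of $G$ on $r$ points. We show that $r=n^{O(\log n)}$ is always achievable. If $M$ is not of affine type, an action on tuples of $O(\log n)$ roots suffices. If $M$ is of affine type, we use an action on a small family of affine hyperplanes.

\medskip\noindent
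\textbf{Counting reducible specializations: } The published bounds for reducible specializations are exponential in the degree, which would undo this saving. We therefore prove the bound that we need (Lemma~\ref{lem:count}). We lift the roots of each reducible specialization by Newton iteration, record a factor by an integer vector, and apply the determinant method to the resulting linear system.

\medskip\noindent
\textbf{Avoiding all affine subgroups at once: } For each affine $M$, some small integer $a$ keeps its pseudo-resolvent irreducible. Under GRH, this is witnessed by root counts modulo some prime in any moderately long interval. We reserve a separate interval of primes for every small $a$, and require $t\equiv a$ modulo all the primes in it. This defines one arithmetic progression, every regular member of which avoids every affine $M$. Imposing Frobenius classes by congruences is classical (see e.g.\ \cite{Eke90}); pseudo-resolvents are what keep the primes small.

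\medskip\noindent
\textbf{Selecting the output: } The remaining maximal subgroups have more orbits than $G$ on tuples of $O(\log n)$ roots. We can count the orbits of $G_t$ on such tuples by factoring. So we scan a short initial part of the progression and output a member with the fewest orbits.

\paragraph*{Differences with \cite{KRSV24}: } Our algorithm shares with \cite{KRSV24} the strategy of weakening a certificate until it has a proxy of low complexity, and then choosing a point that works for all such proxies without constructing them. There, coprimality is weakened to non-divisibility and the point comes from a hitting set. Here, having a root is weakened to having a factor and the point comes from congruences. A similar replacement appears inside Lemma~\ref{lem:count}. A resultant would bound the order of vanishing along approximate roots there, but its degree is exponential, so we use a Wronskian instead. We do not use any theorem of \cite{KRSV24}.

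\section{Notations and preliminaries}\label{sec:notation}

\begin{itemize}
\item We write $[n]=\{1,\ldots,n\}$ and $Q=s\cdot n^{\lceil\log_2n\rceil}$. Constants in $O(\cdot)$ are absolute.
\item For $G\le\Sym(n)$ and $\Delta\subseteq[n]$, the pointwise stabilizer of $\Delta$ is $G_{(\Delta)}$. The number of fixed points of $\sigma$ on a set $\Omega$ is $\fix(\sigma,\Omega)$.
\item For a monic $R\in\Z[Y]$, the number of distinct roots of $R$ in $\F_p$ is $\nu_R(p)$.
\item Let $F\in\Z[T,Y]$ be monic in $Y$ and separable, with roots $\eta_1,\ldots,\eta_d$, and let $E=\Qb(T)(\eta_1,\ldots,\eta_d)$. We write $G$ for the Galois group of $F$ over $\Q(T)$, and $G^0\trianglelefteq G$ for its Galois group over $\Qb(T)$.
\item For regular $t$, Newton iteration gives $d$ roots of $F(t+Z,Y)$ in $\Qb[[Z]]$. We fix an embedding $E\to\Qb((Z))$ over $\Qb$ with $T\mapsto t+Z$, and write $\eta_{t,i}(Z)$ for the image of $\eta_i$. The action on coefficients defines a homomorphism $\rho_t:\Gal(\Qb/\Q)\to G$, whose image is $G_t$. Every automorphism of $E$ over $\Q(T)$ agrees on $\Qb$ with one of these, so $G=G^0G_t$.
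\end{itemize}

\subsection{Reducible specializations}

The following lemma is proved in Appendix~\ref{app:count}.

\begin{lemma}[Counting reducible specializations]\label{lem:count}
Let $D\ge2$. Let $F\in\Z[T,Y]$ be irreducible and monic in $Y$, with $\deg_YF$, $\deg_TF$ and $\log\|F\|_1$ all at most $D$. For every $B\ge1$, at most $D^{O(1)}\sqrt B$ integers $t\in[1,B]$ make $F(t,Y)$ reducible.
\end{lemma}

\subsection{Resolvents}

\begin{lemma}[Resolvents of small size]\label{lem:resolvent}
Let $f$ have size at most $s$, and let $K\le G$ have index $r$. There is an irreducible $R_K\in\Z[T,Y]$, monic of degree $r$ in $Y$ and of size $\poly(r,n,s)$, with the following property. If $t$ is regular for $f$ and $R_K(t,Y)$ is separable, then $\Gal(\Qb/\Q)$ acts on the roots of $R_K(t,Y)$ as it acts on $G/K$ through $\rho_t$.
\end{lemma}
\begin{proof}
For $e\in\{0,\ldots,n-1\}^n$ put $\eta^e=\prod_i\eta_i^{e_i}$ and $\Theta_e=\sum_{\kappa\in K}\kappa(\eta^e)$. By interpolation on the grid $\{\eta_1,\ldots,\eta_n\}^n$, the functions $g\mapsto g(\eta^e)$ span all functions $G\to E$. Hence the functions $g\mapsto g\Theta_e$ span all functions $G/K\to E$. So for each of the $r-1$ cosets $gK\ne K$ we can pick an $e$ with $g\Theta_e\ne\Theta_e$. By the Schwartz--Zippel lemma, some combination $\Theta$ of these elements with coefficients in $[r]$ has stabilizer exactly $K$.

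Let $R_K=\prod_{g\in G/K}(Y-g\Theta)$. It is irreducible over $\Q(T)$. Its coefficients are integral over $\Z[T]$, so they lie in $\Z[T]$. For complex $T$, the roots of $f$ have absolute value at most $\|f\|_1\max(1,|T|)^s$. Therefore
\[
|g\Theta|\le r^2\,n!\,\big(\|f\|_1\max(1,|T|)^s\big)^{n^2}.
\]
Letting $T\to\infty$ bounds $\deg_TR_K$, and taking $|T|=1$ bounds the coefficients. Finally, the roots of $R_K(t,Y)$ are the constant terms of the expansions of the $g\Theta$ at $t$. This gives the last assertion.
\end{proof}

\section{Pseudo-resolvent}\label{sec:pseudo}

\begin{definition}[Pseudo-resolvent]
Let $M$ be a proper subgroup of $G$. A \emph{pseudo-resolvent} of $M$ is a polynomial $R_K$, where $K\le G$ is such that $M$ is intransitive on $G/K$.
\end{definition}

If $t$ is regular and $G_t$ is conjugate into $M$, then $R_K(t,Y)$ is reducible. This is clear if it is inseparable, and follows from Lemma~\ref{lem:resolvent} otherwise. The usual resolvent is the case $K=M$.

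To find a $K$ of small index, we divide maximal subgroups into cases as in the O'Nan--Scott theorem. For a maximal subgroup $M$, bars will denote images modulo the largest normal subgroup of $G$ contained in $M$. We call $M$ \emph{affine} if $\bar G$ has an abelian minimal normal subgroup.

\subsection{Affine subgroups}

The following lemma is proved in Appendix~\ref{app:orbit}.

\begin{lemma}[A small orbit]\label{lem:orbit}
Let $V$ be an abelian chief factor of $G\le\Sym(n)$, viewed as a vector space over $\F_\ell$ with $\ell$ prime. Then $\ell\le n$, and some non-zero $\lambda\in V^*$ has a stabilizer of index $n^{O(\log n)}$ in $G$.
\end{lemma}

\begin{lemma}[Pseudo-resolvents of affine subgroups]\label{lem:affine}
Let $M$ be an affine maximal subgroup of $G\le\Sym(n)$. There are subgroups $K\trianglelefteq L\le G$, with $[L:K]=\ell\le n$ prime and $[G:K]\le n^{O(\log n)}$, such that:
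\begin{enumerate}
\item $M$ is intransitive on $G/K$;
\item every $\sigma$ in a conjugate of $M$ satisfies $\fix(\sigma,G/K)=\ell\cdot\fix(\sigma,G/L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V$ be an abelian minimal normal subgroup of $\bar G$. Then $\bar G=V\bar M$. The group $V\cap\bar M$ is normalized by both $V$ and $\bar M$, so it is trivial, and $\bar G=V\rtimes\bar M$. Take $\lambda$ from Lemma~\ref{lem:orbit} and let $L$ be its stabilizer in $G$. Then $\bar L=V\rtimes\bar M_\lambda$, and $vm\mapsto\lambda(v)$ is a homomorphism from $\bar L$ onto $\F_\ell$. Let $K\le L$ be the preimage of its kernel.

Every conjugate of $\bar M$ has the form $\bar M^v$ with $v\in V$, and $\bar M^v\cap\bar L=(\bar M_\lambda)^v\le\bar K$. Thus every conjugate of $M$ meets $L$ inside $K$. If $G=MK$, then $L=(M\cap L)K=K$, which is false. This proves the first item. If $\sigma$ lies in a conjugate of $M$ and fixes $hL$, then $h^{-1}\sigma h$ lies in $L$ and hence in $K$. As $K\trianglelefteq L$, the element $\sigma$ fixes all $\ell$ cosets of $K$ inside $hL$. This proves the second item.
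\end{proof}

\subsection{The other maximal subgroups}

Let $S$ be a non-abelian simple group. We call $S$ \emph{large alternating} if $S\cong\Alt(a)$ with $a\ge25$. In that case the \emph{basic} elements of $S$ are the $3$-cycles. Otherwise, all non-identity elements of $S$ are basic. Isomorphisms preserve basic elements. The following lemma is proved in Appendix~\ref{app:basic}.

\begin{lemma}[Few points fix a basic element]\label{lem:basic}
Let $G\le\Sym(n)$ act by automorphisms on a product $A=S_1\times\cdots\times S_r$ of non-abelian simple groups. Suppose that $G$ is transitive on the factors and induces every inner automorphism of $A$. Then every basic element of a factor is fixed by $G_{(\Delta)}$ for some $\Delta\subseteq[n]$ with $|\Delta|=O(\log n)$.
\end{lemma}

\begin{lemma}[Pseudo-resolvents of non-affine subgroups]\label{lem:nonaffine}
There is $k=O(\log n)$, depending only on $n$, such that every non-affine maximal subgroup $M$ of any $G\le\Sym(n)$ has more orbits than $G$ on $[n]^k$.
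\end{lemma}
\begin{proof}
Let $k$ be four times the bound in Lemma~\ref{lem:basic}, rounded up. Suppose that $M$ and $G$ have the same orbits on $[n]^k$. Then $G=G_{(\Delta)}M$ whenever $|\Delta|\le k$. Consequently, in any action of $G$,
\begin{equation}\label{eq:same}
\text{if $G_{(\Delta)}$ fixes $\xi$ and $|\Delta|\le k$, then $\xi^M=\xi^G$.}
\end{equation}
Let $A=S_1\times\cdots\times S_r$ be a minimal normal subgroup of $\bar G$. It is non-abelian, and $\bar G=A\bar M$, so $M$ is transitive on the factors. By Lemma~\ref{lem:basic}, \eqref{eq:same} applies to every tuple of at most four basic elements.

We first show that the stabilizer $M_1$ of $S_1$ in $M$ induces every inner automorphism of $S_1$. If $S_1$ is not large alternating, apply \eqref{eq:same} to a generating pair of $S_1$ (Theorem~\ref{thm:cfsg}(1)). Otherwise, apply it to the four $3$-cycles $(1\,2\,i)$ with $3\le i\le6$. Their common centralizer in $\Sym(a)$ fixes $1,\ldots,6$. So $M_1$ induces a $6$-transitive group, which contains $\Alt(a)$ by Theorem~\ref{thm:cfsg}(2).

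The projection of $C=\bar M\cap A$ to $S_1$ is normalized by $M_1$, so it is either $S_1$ or trivial. By transitivity, the same alternative holds for all factors. There are two cases.

\paragraph{All projections are onto:} Since $C\ne A$, Theorem~\ref{thm:cfsg}(5) gives $i\ne j$ such that the projection of $C$ to $S_i\times S_j$ is the graph of an isomorphism $\phi$. Take a basic $x\in S_i$, and take $z\in S_i$ with $x^z\ne x$. Conjugation by $z$ maps $(x,\phi(x))$ to $(x^z,\phi(x))$. By \eqref{eq:same}, so does some $m\in M$. This $m$ normalizes $S_i$, $S_j$ and $C$, so it preserves the graph of $\phi$. Hence $\phi(x^z)=\phi(x)$, a contradiction.

\paragraph{All projections are trivial:} Now $\bar G=A\rtimes\bar M$. Let $\pi:G\to\bar M$ be the projection, and let $G$ act on $A\times A$ by $(x,y)^g=(x^g,y^{\pi(g)})$. Take a basic $x\in S_1$, and a set $\Delta$ from Lemma~\ref{lem:basic} such that $G_{(\Delta)}$ fixes $x$. Then $G_{(\Delta)}$ lies in the stabilizer $G_1$ of $S_1$. The group $G_1$ also acts on $S_1$ through $\pi$, and in this action its subgroup $M_1$ induces all inner automorphisms. Lemma~\ref{lem:basic}, applied to this action, gives a set $\Delta'$ such that $G_{(\Delta\cup\Delta')}$ fixes $(x,x)$. So \eqref{eq:same} applies to $(x,x)$. But its $M$-orbit lies in the diagonal, while its $G$-orbit contains $(x^z,x)$ for every $z\in S_1$. This is again a contradiction.
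\end{proof}

\subsection{Proof of Theorem~\ref{thm:subgroup}}

We may assume that $M$ is maximal. If $M$ is affine, take $K$ from Lemma~\ref{lem:affine}. Otherwise, by Lemma~\ref{lem:nonaffine}, $M$ is intransitive on some orbit of $G$ on $[n]^k$, and we let $K$ be the stabilizer of a tuple in that orbit. In both cases $R_K$ is a pseudo-resolvent of $M$ of degree $n^{O(\log n)}$ and size $Q^{O(1)}$. By Lemma~\ref{lem:count}, it is reducible for at most $Q^{O(1)}\sqrt B$ integers $t\in[1,B]$. At most $2ns$ integers are not regular. \qed

\section{Finding a good specialization}\label{sec:algo}

In Algorithm~\ref{algo}, $k$ is the integer from Lemma~\ref{lem:nonaffine}. The positive integers $c_1,c_2,c_3$ are absolute constants, chosen sufficiently large in this order.

\begin{algorithm}[ht]
\caption{Computing a specialization that preserves the Galois group}\label{algo}
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
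\Input{A separable $f\in\Z[T,Y]$, monic of degree $n$ in $Y$, of size at most $s$.}
\Output{A good integer $t$.}
\BlankLine
Set $a_{\max}=Q^{c_1}$, $X=Q^{c_2}$ and $J=Q^{c_3}$.

Let $\Pi$ be the product of the primes $p$ with $X<p<(a_{\max}+1)X$.

Compute $t_0\in[0,\Pi)$ with $t_0\equiv\lfloor p/X\rfloor\pmod p$ for every prime $p\mid\Pi$.

\For{$j=1,\ldots,J$}{
Set $t_j=t_0+j\Pi$.

\If{$f(t_j,Y)$ is separable}{Compute the number $o_j$ of orbits of $G_{t_j}$ on $[n]^k$.\label{line:orbits}}
}
\Return{a $t_j$ for which $o_j$ is smallest}
\end{algorithm}

\subsection{A progression that avoids all affine subgroups}

\begin{lemma}\label{lem:progression}
Assume GRH. If $t\equiv t_0\pmod\Pi$ is regular, then $G_t$ lies in no affine maximal subgroup of $G$.
\end{lemma}
\begin{proof}
Let $M$ be an affine maximal subgroup, and take $K,L,\ell$ from Lemma~\ref{lem:affine}. Both $R_K$ and $R_L$ have degree and size $Q^{O(1)}$. If $c_1$ is large enough, Lemma~\ref{lem:count} gives an $a\in[a_{\max}]$ for which $g=R_K(a,Y)$ and $h=R_L(a,Y)$ are both irreducible. Their degrees, and the logarithms of the absolute values of their discriminants, are $Q^{O(1)}$. The exponent here does not depend on $c_2$.

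Apply Theorem~\ref{thm:grh} to $g$ and $h$. Summing over the primes $p\in(aX,(a+1)X)$ that divide neither discriminant, we get
\[
\sum_p\big(\ell\,\nu_h(p)-\nu_g(p)\big)\ \ge\ \frac{(\ell-1)X}{\log((a+1)X)}-Q^{O(1)}\sqrt X\log X .
\]
This is positive if $c_2$ is large enough. So one of these primes has $\nu_g(p)\ne\ell\,\nu_h(p)$.

For this prime we have $t\equiv a\pmod p$. Hence $R_K(t,Y)\equiv g$ and $R_L(t,Y)\equiv h$ modulo $p$, and both are separable. Let $\Fr\in\Gal(\Qb/\Q)$ be a Frobenius element at $p$. It fixes $\nu_g(p)$ roots of $R_K(t,Y)$ and $\nu_h(p)$ roots of $R_L(t,Y)$. By Lemma~\ref{lem:resolvent}, the element $\sigma=\rho_t(\Fr)\in G_t$ has $\fix(\sigma,G/K)\ne\ell\cdot\fix(\sigma,G/L)$. By Lemma~\ref{lem:affine}, $\sigma\notin M$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We start with correctness. For each of the at most $n^k$ orbits of $G$ on $[n]^k$, let $K$ be the stabilizer of a tuple in it. The polynomial $R_K(t_0+\Pi T,Y)$ is irreducible and monic in $Y$. Since $\log\Pi=O(a_{\max}X)$, its degree and size are $Q^{O(1)}$, with an exponent that does not depend on $c_3$. By Lemma~\ref{lem:count}, all but $Q^{O(1)}\sqrt J$ values $j\in[J]$ make $t_j$ regular and keep all these polynomials irreducible. If $c_3$ is large enough, such a $j$ exists. For this $j$, the group $G_{t_j}$ is transitive on every orbit of $G$ on $[n]^k$.

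No subgroup of $G$ has fewer orbits than $G$. So for the output $t$, the group $G_t$ has the same orbits as $G$ on $[n]^k$, and so does every subgroup between them. By Lemma~\ref{lem:nonaffine}, $G_t$ lies in no non-affine maximal subgroup. By Lemma~\ref{lem:progression}, it lies in no affine one. Hence $G_t=G$.

We now bound the running time. Each $t_j$ has $Q^{O(1)}$ bits, and only line~\ref{line:orbits} needs an explanation. Let $\alpha_1,\ldots,\alpha_n$ be the roots of $f(t_j,Y)$. For an integer $c$, put
\[
\Phi_c(Y)=\prod_{(i_1,\ldots,i_k)\in[n]^k}\Big(Y-\sum_{u=1}^kc^u\alpha_{i_u}\Big).
\]
This is the characteristic polynomial of an explicit integer matrix of dimension $n^k$, namely a weighted Kronecker sum of companion matrices. Two distinct tuples give the same root for at most $k$ values of $c$. So $\Phi_c$ is squarefree for some $c\le kn^{2k}$, which we find by trial. The number of its irreducible factors is then $o_j$, and we compute it by \cite{LLL82}. The total time is $Q^{O(1)}=n^{O(\log n)}\poly(s)$. \qed

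\section{A lower bound on the least good specialization}\label{sec:lower}

We use the fact that a large enough set of smooth numbers has a subset whose product is a square. This is familiar from integer factoring \cite{Dix81}; see \cite{BPZ24} for the case of consecutive integers.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $y$ be a large integer, $u=\lfloor\log y/(3\log\log y)\rfloor$ and $B=y^u$. Let $\mathcal S\subseteq[B]$ be the set of products of $u$ distinct primes up to $y$. There are at least $y/(2\log y)$ such primes, so
\[
B/|\mathcal S|\le(2u\log y)^u\le(\log y)^{2u}\le y^{2/3}.
\]
Form a set $\mathcal A$ by including each integer of $(-B,B)$ independently with probability $8y/|\mathcal S|$. Its expected size is at most $16y^{5/3}$. For each $t\in[B]$, the number of $a\in\mathcal A$ with $t+a\in\mathcal S$ is binomial with mean $8y$. By the Chernoff bound, it is below $4y$ with probability at most $e^{-y}$. Since $Be^{-y}\to0$, there is a set $\mathcal A$ of size $m\le32y^{5/3}$ for which this number is at least $4y$ for every $t\in[B]$.

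Let $f=\prod_{a\in\mathcal A}(Y^2-T-a)$ and $n=2m$. Then $y\le n\le y^2$, and $f$ has size at most $n^2$. The polynomials $T+a$ are independent modulo squares, so $|G|=2^m$. For $t\in[B]$, at least $4y$ of the numbers $t+a$ are positive and have all their prime factors at most $y$. These numbers are dependent modulo squares. Hence the splitting field of $f(t,Y)$ has degree less than $2^m$, and $t$ is not good. Finally,
\[
\log B\ge\frac{\log^2y}{4\log\log y}\ge\frac{\log^2n}{16\log\log n}.\qedhere
\]
\end{proof}

\appendix
\section{Preliminaries}\label{sec:prelims}

\subsection{Distribution of Frobenius elements}

\begin{theorem}[Prime ideal theorem under GRH \cite{LO77,Ser81}]\label{thm:grh}
Assume GRH. Let $R\in\Z[Y]$ be monic and irreducible, of degree $r$ and discriminant $\Delta_R$. For $x\ge2$,
\[
\sum_{p\le x}\nu_R(p)=\operatorname{Li}(x)+O\big(r\sqrt x\log(|\Delta_R|\,x)\big).
\]
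\end{theorem}

This is the usual estimate for the number of prime ideals of $\Q[Y]/(R)$ of norm at most $x$. The error term also absorbs the prime ideals of higher degree and the primes dividing $\Delta_R$.

\begin{theorem}[Weil bound for a cover with good reduction \cite{SGA1,Wei48}]\label{thm:weil}
Let $\beta\in\Z[T]$ have degree $b$, and let the prime $p$ divide neither its leading coefficient nor its discriminant. Consider an \'etale $G$-torsor over $\operatorname{Spec}\Z_p[T,1/\beta]$, where $G$ is finite and $p\nmid|G|$. Let $G^0$ be the geometric monodromy group of its generic fibre, and let $\sigma_c$ be a Frobenius element at $c\in\F_p$. If $W$ is a complex representation of $G$ with $W^{G^0}=0$, then
\[
\Big|\sum_{c\in\F_p,\ \beta(c)\ne0}\tr(\sigma_c\mid W)\Big|\le b\dim W\sqrt p .
\]
\end{theorem}

This combines two standard results. By Grothendieck's specialization theorem \cite[Expos\'e XIII]{SGA1}, the special fibre is tame and also has geometric monodromy group $G^0$. The $L$-function of $W$ on it is then a polynomial of degree $(b-1)\dim W$, whose inverse roots have absolute value at most $\sqrt p$ \cite{Wei48}.

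\subsection{Finite simple groups}

The first four items below depend on the classification of finite simple groups.

\begin{theorem}\label{thm:cfsg}
\leavevmode
\begin{enumerate}
\item Every finite simple group is generated by two elements \cite{AG84}.
\item A $6$-transitive group of degree $a$ contains $\Alt(a)$ \cite{Cam81}.
\item Let $P$ be a primitive group of degree $m$. Either some $O(\log m)$ points have trivial pointwise stabilizer, or $\Alt(a)^b\le P\le\Sym(a)\wr\Sym(b)$ acting on $b$-tuples of $j$-subsets of $[a]$, with $1\le j\le a/2$ \cite{Lie84}.
\item Every proper subgroup of a simple group of Lie type of rank $\rho$ over $\F_q$ has index $q^{\Omega(\rho)}$ \cite{LS74}.
\item A proper subgroup of a product of non-abelian simple groups that projects onto each factor projects, on some pair of factors, to the graph of an isomorphism \cite{Sco80}.
\end{enumerate}
\end{theorem}

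\section{Building blocks}\label{sec:blocks}

\subsection{A small orbit}\label{app:orbit}

\begin{lemma}\label{lem:class}
If a non-abelian simple group $S$ is a quotient of a subgroup of $\Sym(n)$, then some $x\in S\setminus\{1\}$ has at most $n^{O(1)}$ images under $\Aut(S)$.
\end{lemma}
\begin{proof}
Map a chain of point stabilizers of that subgroup into $S$. The first proper image has index at most $n$. If $S=\Alt(a)$, then $a\le n$ and we take a $3$-cycle. If $S$ is sporadic or of Lie type of rank at most $8$, then $|S|\le n^{O(1)}$ by Theorem~\ref{thm:cfsg}(4).

Otherwise $S$ is classical, of rank $\rho>8$ over $\F_q$, with $q^\rho\le n^{O(1)}$. Let $x$ be a long root element. It is the image of a matrix $g$ on the natural module with $\operatorname{rank}(g-1)\le2$. Automorphisms of $S$ are induced by semilinear maps and by the inverse transpose \cite[Chapter 2]{KL90}, so they preserve this property. There are only $q^{O(\rho)}$ such matrices.
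\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:orbit}]
Since $|V|$ divides $n!$, we have $\ell\le n$ and $\dim V\le n$.

\paragraph{Eigenvalues have order at most $n$:} Write $V=N/N'$ and let $P$ be a Sylow $\ell$-subgroup of $N$. Then $V\cong P/(P\cap N')$. By the Frattini argument, each element of $G$ acts on $V$ as some element of $N_G(P)$ does. So it suffices to prove the following by induction on $n$: if $g\in\Sym(n)$ normalizes an $\ell$-subgroup $P\ne1$, then the eigenvalues of $g$ on the $\langle g\rangle$-composition factors of $P$ have order at most $n$.

Let $Z$ consist of the central elements of $P$ of order dividing $\ell$, and let $P_0$ be the kernel of the action of $P$ on the set of $Z$-orbits. There are fewer than $n$ such orbits, so induction handles $P/P_0$. On a $Z$-orbit $O$, the group $P_0$ centralizes the regular abelian group $Z^O$ induced by $Z$, and hence acts inside it. Thus $P_0$ embeds equivariantly in $\bigoplus_OZ^O$. Let $\zeta$ be an eigenvalue of $g$ on this sum. There is an orbit $O$, in a $g$-cycle of orbits of some length $j$, such that $\zeta^j$ is an eigenvalue of $g^j$ on $Z^O$. Since $|Z^O|=|O|$, the order of $\zeta$ is at most $j|O|\le n$.

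\paragraph{Halving the dimension:} Let $X\le G$, and let $U\subseteq V^*\otimes\overline\F_\ell$ be an irreducible $X$-submodule of dimension $u\ge2$. We claim that a subgroup of index $n^{O(1)}$ in $X$ preserves a non-zero subspace of $U$ of dimension at most $u/2$.

Let $\bar X\ne1$ be the image of $X$ in $\mathrm{PGL}(U)$, and let $\bar N$ be a minimal normal subgroup of $\bar X$. Let $N$ be its preimage in the image of $X$ in $\mathrm{GL}(U)$. If $N$ is abelian, then $U$ is a direct sum of at least two weight spaces of $N$, permuted transitively by $X$. The stabilizer of one of them proves the claim.

Suppose $N$ is not abelian. We show that some $\bar y\in\bar N\setminus\{1\}$ has at most $n^{O(1)}$ conjugates in $\bar X$.
\begin{itemize}
\item If $\bar N$ is abelian, then by minimality the centre of $N$ consists of scalars. Under conjugation by $N$, lifts of distinct elements of $\bar N$ are eigenvectors in $\operatorname{End}(U)$ with distinct characters. So they are linearly independent, and $|\bar N|\le u^2$.
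\item Otherwise $\bar N=S^r$ with $S$ non-abelian simple, and $r\le n$ because $|S|^r$ divides $n!$. We take $\bar y$ in one factor, using Lemma~\ref{lem:class}.
\end{itemize}
Let $y\in N$ lift $\bar y$. If $\zeta y$ is conjugate to $y$ for a scalar $\zeta$, then $\zeta^u=1$ by taking determinants. So the centralizer of $y$ in $X$ has index $n^{O(1)}$. For an eigenvalue $\alpha$ of $y$, this centralizer preserves the kernel and the image of $y-\alpha$. Both are non-zero, and one of them has dimension at most $u/2$. This proves the claim.

\paragraph{Reaching a fixed vector:} We alternate between passing to an irreducible submodule and applying the claim. After at most $\log_2n$ applications, we reach a subgroup of index $n^{O(\log n)}$ that preserves a line. It acts on the line through a cyclic group generated by an eigenvalue, so the kernel has index at most $n$ in it. This kernel fixes a non-zero vector of $V^*\otimes\overline\F_\ell$, and therefore a non-zero vector of $V^*$.
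\end{proof}

\subsection{Fixing a basic element}\label{app:basic}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Let the basic element $x$ lie in $S_1$. In this proof bars denote images in $\Aut(A)$, and we identify $A$ with its group of inner automorphisms. We use two observations.
\begin{enumerate}
\item[(a)] If $A$ normalizes $\bar N$ and $N$ does not centralize $S_1$, then $\bar N\ge S_1$. Indeed, some commutator of an element of $\bar N$ with an element of $S_1$ has a non-trivial component in $S_1$. It lies in $\bar N\cap A$, which is normal in $A$ and hence a product of factors.
\item[(b)] If $N_1$ and $N_2$ normalize each other and both images contain $S_1$, then so does the image of $N_1\cap N_2$. This holds because $N_1\cap N_2\ge[N_1,N_2]$ and $S_1$ is perfect.
\end{enumerate}

\paragraph{Reducing to a primitive group:} The kernels of $G$ on its orbits intersect trivially. By (a) and (b), the kernel on some orbit $\Omega$ centralizes $S_1$. Being normal, it centralizes $A$. Take a maximal chain of $G$-invariant partitions of $\Omega$. It contains consecutive partitions, $\mathcal P$ refining $\mathcal P'$, such that the kernel on $\mathcal P$ centralizes $A$ and the kernel $K$ on $\mathcal P'$ does not. By (a) and transitivity, $\bar K\ge A$.

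Regard a part $O$ of $\mathcal P'$ as a set of parts of $\mathcal P$. Its stabilizer $G_O$ acts primitively on it; let $N_O$ be the kernel of this action. The groups $K\cap N_O$ are normal in $K$, and their intersection is the kernel on $\mathcal P$. By (a) and (b), there is an $O$ for which $K\cap N_O$ centralizes $S_1$. The groups $K$ and $N_O$ normalize each other, so (a) and (b) now show that $N_O$ itself centralizes $S_1$.

Fixing a point of $[n]$ fixes the parts that contain it. So it suffices to find $O(\log n)$ elements of $O$ whose stabilizer in the primitive group $P=G_O/N_O$ fixes $x$.

\paragraph{The primitive case:} In the first case of Theorem~\ref{thm:cfsg}(3) we are done. In the second case, $b\le\log_2n$. Fix one tuple and, for each coordinate, a tuple that differs from it in that coordinate only. The stabilizer of these $b+1$ tuples lies in $\Sym(a)^b$. Two more tuples suffice to fix a given point of $[a]$ in a given coordinate, since that point is the intersection of two $j$-sets. If $a<25$, then $O(b)$ tuples have trivial stabilizer. So assume $a\ge25$. Then $\Alt(a)^b$ is the unique minimal normal subgroup of $P$.

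Let $A'$ be the product of the $G_O$-conjugates of $S_1$. The group $P$ acts on $A'$. Since $K\le G_O$, the image of $P$ in $\Aut(A')$ contains $A'$, which is its unique minimal normal subgroup.

If $\Alt(a)^b$ acts trivially on $A'$, then $P\cap\Sym(a)^b$ maps to an abelian normal subgroup of this image, and so acts trivially. The first $b+1$ tuples then suffice. Otherwise $P$ acts faithfully, and $A'$ is equivariantly isomorphic to $\Alt(a)^b$. Then $x$ is a $3$-cycle in one coordinate, and we also fix its three points.
\end{proof}

\subsection{Counting reducible specializations}\label{app:count}

We use the determinant method \cite{BP89,HB02} with many primes at once \cite{Sal23}. Recording factors by $0/1$ vectors and power sums comes from van Hoeij's algorithm \cite{vH02}. The zero estimate is in the style of Shidlovskii's lemma \cite{Shi89}, and the choice of a densest subspace is the device of \cite{FW94}.

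\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $d=\deg_YF$, and use the notation of Section~\ref{sec:notation} for $F$. Let $\Delta=\prod_i\partial_YF(T,\eta_i)\in\Z[T]$ be the discriminant, up to sign. Then $\deg\Delta\le2D^2$ and $\log\|\Delta\|_1=O(D^2)$. Let $\beta$ be the primitive squarefree part of $\Delta$, and let $b=\deg\beta$. Let $\Delta_0$ be the leading coefficient of $\Delta$ times the discriminant of $\beta$. By Mignotte's bound on factors, $\log|\Delta_0|=O(D^4)$.

Let $\mathcal S$ be the set of regular $t\in[1,B]$ for which $F(t,Y)$ is reducible. At most $b$ integers are not regular, so it suffices to bound $|\mathcal S|$. We assume $\mathcal S\ne\emptyset$.

\paragraph{Recording factors as vectors:} For $t\in\mathcal S$, choose a non-empty proper $G_t$-invariant set $I_t\subset[d]$. Put $v_t=d\,\mathbf 1_{I_t}-|I_t|\,\mathbf 1\in\Z^d$. This vector is non-zero and fixed by $G_t$. Since $G=G^0G_t$ is transitive, $G_t$ permutes the $G^0$-orbits transitively. So $v_t$ lies in the space $U\subseteq\Qb^d$ of vectors that sum to zero on every $G^0$-orbit. Note that $U^{G^0}=0$.

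For a subspace $W$, let $\mathcal S_W=\{t\in\mathcal S:v_t\in W\}$. Choose a non-zero $G^0$-invariant $W\subseteq U$ that maximizes $\theta=|\mathcal S_W|/\dim W$, and let $r=\dim W$. Then $|\mathcal S|\le d\theta$. By maximality, $W$ is spanned by the orbits $G^0v_t=Gv_t$ with $t\in\mathcal S_W$. In particular, $W$ is $G$-invariant and spanned by integer vectors.

\paragraph{A zero estimate:} Let $h\in\Qb[T,Y]$ have $\deg_Th<m$ and $\deg_Yh<d$. Define the $G^0$-equivariant map $\phi_h:W\to E$ by $\phi_h(v)=\sum_iv_i\,h(T,\eta_i)$. Suppose that $\phi_h\ne0$, and that $\phi_h(v_t)$ vanishes to order at least $\mu\ge r$ at $t$ for every $t\in\mathcal S_W$. We claim that
\begin{equation}\label{eq:zero}
\theta(\mu-r)\le m+dD+br .
\end{equation}

Let $e\ge1$ be the rank of $\phi_h$. Its kernel is $G^0$-invariant, so by maximality it contains $v_t$ for at most $\theta(r-e)$ values of $t$. Thus $\phi_h(v_t)\ne0$ for at least $\theta e$ values $t\in\mathcal S_W$.

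Let $\omega\ne0$ be the Wronskian of a basis of $\phi_h(W)$. The group $G^0$ multiplies $\omega$ by roots of unity, so a power of $\omega$ lies in $\Qb(T)$. Hence $\omega$ has a well-defined rational order at each point of the projective line, and these orders sum to zero. We bound them from below.
\begin{itemize}
\item At each of the at least $\theta e$ values $t$ above, we may take $\phi_h(v_t)$ as a basis element. So the order is at least $\mu-r$.
\item At the other finite points where $\Delta\ne0$, the order is non-negative.
\item At each of the $b$ roots of $\Delta$, the order is at least $-e^2$, because $\phi_h(W)$ is integral over $\Qb[T]$.
\item At infinity, the order is at least $-e(m+dD)$, because $\eta_i=O(T^D)$.
\end{itemize}
Summing and dividing by $e$ gives \eqref{eq:zero}.

\paragraph{A non-zero integer determinant:} Let $\mu$ be large and put $m=\lfloor\theta\mu/2\rfloor$, so that \eqref{eq:zero} fails. The Vandermonde matrix $(\eta_i^k)$ is invertible. So there is a set $\mathcal K\subseteq\{0,\ldots,d-1\}$ of size $r$ for which the forms $v\mapsto\sum_iv_i\eta_i^k$, with $k\in\mathcal K$, are linearly independent on $W\otimes E$. Then $\phi_h\ne0$ for every non-zero $h=\sum_{k\in\mathcal K}h_k(T)Y^k$.

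Put $\psi_{t,k}(Z)=\sum_iv_{t,i}\,\eta_{t,i}(Z)^k$. It lies in $\Q[[Z]]$ because $G_t$ fixes $v_t$. Form the matrix with entries
\[
\Delta(t)^{2j}\,[Z^j]\big((t+Z)^u\,\psi_{t,k}(Z)\big).
\]
Its rows are indexed by $(t,j)$ with $t\in\mathcal S_W$ and $0\le j<\mu$. Its columns are indexed by $(u,k)$ with $0\le u<m$ and $k\in\mathcal K$. By the zero estimate, its $R=rm$ columns are linearly independent. Let $\mathcal D$ be a non-zero $R\times R$ minor.

The entries are integers. To see this, let $\alpha=\eta_{t,i}(0)$ and $\gamma=\partial_YF(t,\alpha)$, which is an algebraic integer dividing $\Delta(t)$. The polynomial $\gamma^{-2}F(t+\gamma^2Z,\alpha+\gamma X)$ has algebraic integer coefficients, and it equals $X$ modulo $(Z,X^2)$. Newton iteration shows that its power series root $X(Z)$ with $X(0)=0$ has algebraic integer coefficients. Hence so does $\eta_{t,i}(\Delta(t)^2Z)$.

\paragraph{An upper bound on the determinant:} Let $\Lambda=\|\Delta\|_1(B+1)^{\deg\Delta}$. We have $1\le|\Delta(t)|\le\Lambda$, and $\Delta(t+Z)$ has no zero with $|Z|\le1/(2\Lambda)$. On this disc the $\eta_{t,i}$ are analytic, and they are bounded independently of $\mu$. By Cauchy's estimate, the entries in column $(u,k)$ are at most $C(2\Lambda^3)^\mu(B+1)^u$, with $C$ independent of $\mu$. Therefore, as $\mu\to\infty$,
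\begin{equation}\label{eq:upper}
\log|\mathcal D|\le\tfrac12rm^2\log(B+1)+rm\mu\log(2\Lambda^3)+o(m^2).
\end{equation}

\paragraph{Rows in one residue class:} Let $p>D$ be a prime that does not divide $\Delta_0$. Fix an embedding $\Qb\subset\Qb_p$ and a Frobenius element $\Fr$. For $c\in\{0,\ldots,p-1\}$, put $r_c=r$ if $p\mid\Delta(c)$. Otherwise put $\sigma_c=\rho_c(\Fr)$ and $r_c=\dim W^{\sigma_c}$. We claim that there are $p$-integral vectors $\mathbf z_{l,\nu}$, indexed by $l\ge0$ and $\nu\in[r_c]$, such that every row $(t,j)$ with $t\equiv c\pmod p$ is a convergent sum
\begin{equation}\label{eq:row}
\sum_{l,\nu}\gamma_{l,\nu}\,\mathbf z_{l,\nu}\qquad\text{with}\qquad\ord_p\gamma_{l,\nu}\ge l-j .
\end{equation}

Suppose first that $p\mid\Delta(c)$, and identify $[r_c]$ with $\mathcal K$. Let $\mathbf z_{l,k}$ have the entry $\binom ulc^{u-l}$ in each column $(u,k)$, and zeros in the columns with a different second index. Expanding $(t+Z)^u$ in powers of $t-c+Z$ gives \eqref{eq:row} with
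\[
\gamma_{l,k}=\Delta(t)^{2j}\,[Z^j]\big((t-c+Z)^l\,\psi_{t,k}(Z)\big).
\]

Now suppose that $p\nmid\Delta(c)$. By Hensel's lemma, the series $\eta_{c,i}$ have integral coefficients in a finite unramified extension of $\Q_p$. So we may re-expand them at $t$, and $\eta_{c,i}(t-c+Z)=\eta_{t,\pi(i)}(Z)$ for some permutation $\pi$. Re-expansion preserves all algebraic relations over $\Qb[T]$, so $\pi\in G^0$. It commutes with $\Fr$, so $\pi\sigma_c\pi^{-1}=\rho_t(\Fr)\in G_t$. Hence the vector $w$ given by $w_i=v_{t,\pi(i)}$ lies in the lattice $W^{\sigma_c}\cap\Z^d$, and
\[
\psi_{t,k}(Z)=\sum_iw_i\,\eta_{c,i}(t-c+Z)^k.
\]
Let $w^{(1)},\ldots,w^{(r_c)}$ be a basis of this lattice, and write $w=\sum_\nu x_\nu w^{(\nu)}$ with $x_\nu\in\Z$. Let $\mathbf z_{l,\nu}$ have the entry
\[
[X^l]\Big((c+X)^u\sum_iw^{(\nu)}_i\,\eta_{c,i}(X)^k\Big)
\]
in column $(u,k)$. Then \eqref{eq:row} holds with $\gamma_{l,\nu}=\Delta(t)^{2j}x_\nu\binom lj(t-c)^{l-j}$.

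\paragraph{A lower bound on the determinant:} Let $R_c$ be the number of rows of $\mathcal D$ with $t\equiv c\pmod p$. Note that $R_c=0$ if $r_c=0$. Expand $\mathcal D$ by multilinearity, using \eqref{eq:row}. In a non-zero term, the rows of class $c$ use distinct pairs $(l,\nu)$. So their values of $l$ sum to at least
\[
\sum_{0\le i<R_c}\lfloor i/r_c\rfloor\ \ge\ \frac{R_c^2}{2r_c}-R_c .
\]
Since $j\le\mu-1$, the Cauchy--Schwarz inequality gives
\[
\ord_p\mathcal D\ \ge\ \frac{R^2}{2\sum_cr_c}-R\mu .
\]

The eigenvalues of $\sigma_c$ are roots of unity and its trace is real, so $\dim W^{\sigma_c}\le(r+\tr(\sigma_c\mid W))/2$. The polynomial $\Delta$ is a unit in $\Z_p[T,1/\beta]$, and $p\nmid|G|$. So Theorem~\ref{thm:weil} applies to the splitting cover of $F$. At most $b$ classes $c$ have $p\mid\Delta(c)$. Hence
\[
\sum_cr_c\le\tfrac r2(p+b\sqrt p)+br\le\tfrac r2(p+3b\sqrt p),
\]
and therefore
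\[
\ord_p\mathcal D\ \ge\ rm^2\Big(\frac1p-\frac{3b}{p^{3/2}}\Big)-rm\mu .
\]

We may assume $\theta>D^5$. Multiply by $\log p$ and sum over the primes $p\in(D^5,\theta]$ that do not divide $\Delta_0$. The omitted primes contribute at most $\log|\Delta_0|/D^5=O(1)$ to $\sum(\log p)/p$. Also, $b\sum_{p>D^5}(\log p)/p^{3/2}=O(1)$. By the estimates of Chebyshev and Mertens,
\begin{equation}\label{eq:lower}
\log|\mathcal D|\ge rm^2\big(\log\theta-O(\log D)\big)-O(rm\mu\theta).
\end{equation}

\paragraph{Comparing the two bounds:} Divide \eqref{eq:upper} and \eqref{eq:lower} by $rm^2$, and let $\mu\to\infty$. Since $\mu/m\to2/\theta$, we obtain
\[
\log\theta\le\tfrac12\log(B+1)+O(\log D)+\frac{2\log(2\Lambda^3)}{\theta}.
\]
Either $\theta\le\log(2\Lambda^3)\le D^{O(1)}\log(2B)$, or the last term is at most $2$. In both cases $\theta\le D^{O(1)}\sqrt B$. The lemma follows from $|\mathcal S|\le d\theta$.
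\end{proof}

\end{document}
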